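\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Morita equivalence of star products over formal Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{{\mathrm i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Tw}{\mathsf{T}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
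\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We determine all Morita equivalence bimodules between star product algebras on arbitrary Poisson manifolds after the deformation parameter $\lambda$ has been inverted. No linearity, continuity or compactness is assumed. Each such bimodule is, in a unique way, a deformed line bundle twisted by a cocycle of integral powers of $\lambda$. Hence the relation between characteristic classes which governs Morita equivalence over $\C[[\lambda]]$ is also necessary and sufficient over $\C\lau{\lambda}$. In the symplectic case, Waldmann's Fedosov bimodules give all equivalences up to isomorphisms and these twists. The twist is trivial precisely if the bimodule carries a non-degenerate Hermitian metric.
\end{abstract}

\section{Introduction}

Star products \cite{bayen} are defined on formal power series, but their traces, index theory and GNS representations are often treated over the field $\C\lau{\lambda}$ of formal Laurent series \cite{fedosov,nest.tsygan,bordemann.waldmann}. It is therefore natural to ask when two star products have equivalent categories of modules over this field.

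Over $\C[[\lambda]]$ the answer is known. Given a Fedosov star product $\star$ and a line bundle $L$, Waldmann \cite{waldmann} constructed a second star product $\star_L$ and an equivalence bimodule structure on $\Gamma^\infty(L)[[\lambda]]$. He read off the relation
\begin{equation}\label{eq:class}
c(\star_L)=c(\star)+2\pi\im\,c_1(L)
\end{equation}
from this construction, and he also deformed Hermitian fiber metrics. That such a relation is necessary for Morita equivalence, up to diffeomorphisms, is due to Bursztyn and Waldmann \cite{bw2002}, who studied the Picard groups in \cite{bw2004}. Bursztyn, Dolgushev and Waldmann \cite{bdw} extended the classification to all Poisson manifolds. These classification results start by setting $\lambda=0$ in a projective module, which yields a vector bundle. Once $\lambda$ is invertible this step is lost, and projective modules need not even be locally free, see Remark~\ref{rem:nonfree}.

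In this paper we show that the classification nevertheless holds for the weaker notion of equivalence, and we find all the bimodules. Let $\A$ and $\B$ be star product algebras on connected manifolds $M$ and $M'$, with Laurent extensions $\A_\lambda$ and $\B_\lambda$. Write $\Pic$ for the set of isomorphism classes of equivalence bimodules. Our main result, Theorem~\ref{thm:main}, is an explicit bijection
\begin{equation}\label{eq:intro}
\Pic(\B,\A)\times\Tw(M)\;\longrightarrow\;\Pic(\B_\lambda,\A_\lambda).
\end{equation}
Here $\Tw(M)$ is the group of smooth maps $M\to\mathbb R/\mathbb Z$ modulo bounded real functions. For compact $M$ it is $H^1(M,\mathbb Z)$. Thus inverting $\lambda$ produces new bimodules, but it never makes two Morita inequivalent star products Morita equivalent.

The closest earlier results of this kind belong to other settings. For a commutative ring $R$, Gabber's formula \cite[Thm.~3.1.7]{bc} gives $\Pic(R\lau{t})\cong\Pic(R[t^{-1}])\oplus H^1_{\text{\'et}}(R,\mathbb Z)$ for the ordinary Picard group. It is the commutative model for \eqref{eq:intro} and for our use of seminormality. Invertible bimodules over sheaves of microdifferential operators are described by a theorem of Kashiwara, see \cite{dp}, and those over the first Weyl algebra by Stafford \cite{stafford}. In our situation the algebras are not Noetherian, the Poisson tensor may degenerate, and a bimodule is not known in advance to be local.

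Section~\ref{sec:prelim} collects some tools. In Section~\ref{sec:symbol} we construct a symbol map for an equivalence bimodule. In Section~\ref{sec:fiber} we pass to a fiberwise product and prove freeness over valuation rings. Section~\ref{sec:descent} returns to smooth functions and uses a Fedosov recursion to obtain local generators. The classification follows in Section~\ref{sec:morita}, Hermitian metrics are treated in Section~\ref{sec:herm}, and Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries on formal Laurent series}
\label{sec:prelim}

Functions are complex-valued unless stated otherwise. A star product is an associative $\C[[\lambda]]$-bilinear product $f\star g=\sum_r\lambda^rC_r(f,g)$ with unit $1$, where $C_0(f,g)=fg$ and all $C_r$ are bidifferential. Its Poisson bracket is arbitrary. We put
\[
\A=(C^\infty(M)[[\lambda]],\star),\qquad \A_\lambda=(C^\infty(M)\lau{\lambda},\star),
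\]
and define $\B$, $\B_\lambda$ in the same way from $(M',\star')$. Equivalence bimodules are understood in the sense of rings. We call one \emph{linear} if the scalars $\C[[\lambda]]$, respectively $\C\lau{\lambda}$, act in the same way from both sides.

The order $\ord a$ of a Laurent series, or of a matrix of such series, is its lowest exponent, and $O(\lambda^k)$ denotes a term of order at least $k$. For $a\in\A_\lambda$ we have $\ord(a^{\star k})=k\ord a$. In particular, there are no non-zero nilpotent elements.

\begin{lemma}\label{lem:units}
If $V\subseteq M$ is open and connected, every unit of $C^\infty(V)\lau{\lambda}$ is a power of $\lambda$ times a unit of $C^\infty(V)[[\lambda]]$.
\end{lemma}
\begin{proof}
Let $\lambda^ka_k$ be the lowest term of the unit. On $\{a_k\ne0\}$ the coefficient of $\lambda^{-k}$ in its inverse is $1/a_k$. This coefficient is continuous on $V$, so $\{a_k\neq0\}$ is closed and equals $V$.
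\end{proof}

Let $T$ be a ring which is $s$-adically complete for a central non-zero-divisor $s$. If $T/sT$ is a domain, orders add under multiplication, so the units of $T[1/s]$ are again powers of $s$ times units of $T$. We shall also meet families of such units, where the coefficients of the unit and of its inverse depend continuously on a parameter and the poles are bounded. The two pointwise orders are then upper semicontinuous with sum zero. Hence \emph{the order of a family of units is locally constant}.

A \emph{splitting} of an idempotent matrix $e$ is a pair of a column $u$ and a row $v$ with
\[
uv=e,\qquad vu=1 .
\]
This says that the image of $e$ is free with basis $u$. The row $v$ is determined by $u$, and any other splitting has $u'=uw$ with the unit $w=vu'$. For $e\in M_n(T[1/s])$ we call $(u,v)$ an \emph{approximate splitting} if, for some $\nu\ge0$,
\begin{equation}\label{eq:approx}
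e,u,v=O(s^{-\nu}),\qquad uv-e=O(s^{6\nu+1}),\qquad vu-1=O(s^{6\nu+1}).
\end{equation}
Truncating a splitting at sufficiently high order gives an approximate one.

\begin{lemma}\label{lem:approx}
An idempotent with an approximate splitting has a splitting.
\end{lemma}
\begin{proof}
The element $w=veu=1+O(s^{4\nu+1})$ is a unit. Put $u'=euw^{-1}$ and $v'=ve$. Then $v'u'=1$, and
$e-u'v'=e(e-uv)e+eu(1-w^{-1})ve$
is an idempotent of positive order, hence zero.
\end{proof}

Joris' theorem says that a function whose square and cube are smooth is itself smooth \cite{joris}. It also holds for complex-valued functions \cite{dkp}. We use it in the following form.

\begin{lemma}\label{lem:joris}
Let $R_0\subseteq R_1$ be a finite extension of reduced finitely generated $\C$-algebras which is bijective on complex points. Then every $\C$-algebra homomorphism $R_0\to C^\infty(V)$ extends to $R_1$.
\end{lemma}
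\begin{proof}
Lifting points gives an extension with values in the ring of all functions on $V$. In characteristic zero the hypothesis means that $R_0\subseteq R_1$ is subintegral. By \cite[\S2]{swan}, $R_1$ is then obtained by successively adjoining elements whose square and cube are already present. Apply Joris' theorem at each step.
\end{proof}

\begin{remark}\label{rem:nonfree}
\upshape
The familiar non-free projective module over the Weyl algebra has a smooth analog. Take the Weyl--Moyal product on $\mathbb R^2$. Since $[q,p]_\star=\im\lambda$, the map $(a,b)\mapsto q\star a+p\star b$ from $\A_\lambda^2$ to $\A_\lambda$ is onto, so its kernel is the image of an idempotent. This idempotent splits where $q\neq0$ or $p\ne0$, but not near the origin. Otherwise, taking Taylor series and scaling the generator to order zero, the same map over $T=(\C[[q,p,\lambda]],\star)$ would have a free kernel. But its cokernel $\C$ has projective dimension $2$ over $T/\lambda T$, and hence $3$ over $T$.
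\end{remark}

\section{The symbol map}
\label{sec:symbol}

Fix a $(\B_\lambda,\A_\lambda)$-equivalence bimodule $\Pb$. By Morita's theorem we may write $\Pb=e\A_\lambda^n$ with an idempotent $e$, and the left action is a ring isomorphism
\[
\Phi:\B_\lambda\to\E:=eM_n(\A_\lambda)e .
\]
We omit $\star$ in matrix products. Since $e$ is full, there are finitely many rows $q_i$ and columns $p_i$ with
\begin{equation}\label{eq:full}
\sum\nolimits_i q_iep_i=1 .
\end{equation}
Choose $\nu\ge1$ such that $e,q_i,p_i=O(\lambda^{-\nu})$.

Call a splitting of $e$ over a connected open set $V$ \emph{regular} if $\ord u=0$ and the lowest coefficients of the vectors $u$ and $v$ vanish nowhere. In that case $\ord v=\ord(e|_V)\ge-\nu$. Let $U$ be the union of the domains of all regular splittings.

\begin{lemma}\label{lem:dense}
The set $U$ is dense in $M$.
\end{lemma}
\begin{proof}
By \eqref{eq:full}, $e$ does not vanish on any non-empty open set. After shrinking such a set, some entry $e_{ij}$ is invertible on it. Let $v$ be the $i$-th row of $e$, and let $u$ be the $j$-th column times $e_{ij}^{-1}$. Then $vu=1$ and $e-uv$ is idempotent.

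If $e-uv\ne0$, the same construction applied to it gives, on a smaller set, $u_1$ and $v_1$ with $v_1u_1=1$, $v_1e=v_1$ and $v_1u=0$. For a bump function $\chi$ supported there, $u\chi v_1$ is a non-zero element of $\E\cong\B_\lambda$ with square zero. This is impossible, so $e=uv$. Shrinking again and rescaling by a power of $\lambda$ makes the splitting regular.
\end{proof}

Let $\E^\circ$ be the subring of all $x\in\E$ with $\ord(vxu)\ge0$ for every regular splitting. By Lemma~\ref{lem:units} the classical limits of the elements $vxu$ fit together. This defines the \emph{symbol map}
\[
\sigma:\E^\circ\to C^\infty(U),
\]
a homomorphism with kernel $\lambda\E^\circ$. From $x=u(vxu)v$ and Lemma~\ref{lem:dense} we get
\begin{equation}\label{eq:bounded}
\ord x\ge-\nu\qquad\text{for all }x\in\E^\circ .
\end{equation}
Hence power series in $\lambda$ with coefficients in $\E^\circ$ converge in $\E^\circ$.

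\begin{lemma}\label{lem:integral}
One has $\Phi(\B)=\E^\circ$ and $\Phi(\lambda\B)=\lambda\E^\circ$.
\end{lemma}
\begin{proof}
Call a unit divisible if it has a $k$-th root for every $k$. Comparing orders shows that the divisible units of $\B_\lambda$ lie in $\B$ and those of $\E$ lie in $\E^\circ$. An element of $\B$ whose classical limit is a non-zero constant times a positive function is divisible, as one sees by solving order by order. Such elements generate $\B$ additively, because $f=(f^2+f+1)-(f^2+1)$ for real $f$. Thus $\Phi(\B)\subseteq\E^\circ$.

For $x\in\E^\circ$ the binomial series shows that $e+\lambda x^k$ is divisible. So $\Phi^{-1}(\lambda e)\Phi^{-1}(x)^k\in\B$ for all $k$. The first factor is a unit of $\B_\lambda$, so $k\ord\Phi^{-1}(x)$ is bounded below, and $\Phi^{-1}(x)\in\B$.

Finally, $\lambda\B$ and $\lambda\E^\circ$ are the Jacobson radicals of $\B$ and $\E^\circ$. Indeed, they lie in the radicals by the geometric series, and the quotients are unital $\C$-algebras of functions.
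\end{proof}

\begin{lemma}\label{lem:smooth}
For $x\in\E^\circ$ the symbol $h=\sigma(x)$ extends smoothly to $M$.
\end{lemma}
\begin{proof}
The claim is local, so we may assume that $C_1,\dots,C_{3\nu}$ have total order at most some $\rho\ge1$. Put $d=3\nu\rho$. Let $m_k\in C^\infty(M)$ be the coefficient of $\lambda^0$ in $\sum_iq_ix^kp_i$, where $x^0=e$. Then $m_0=1$.

For $y\in U$ take a regular splitting near $y$, put $a=vxu=h+O(\lambda)$, and consider the coefficient of $\lambda^0$ in
\[
\sum\nolimits_i q_i\,(x-h(y)e)^k\,p_i=\sum\nolimits_i(q_iu)\star(a-h(y))^{\star k}\star(vp_i).
\]
The orders of the outer factors add up to at least $-3\nu$. So in each term of this coefficient at most $d$ of the $k$ inner factors are differentiated or replaced by a higher coefficient of $a$. For $k>d$ a factor $h-h(y)$ remains, and the coefficient vanishes at $y$. This means that, as formal series in $z$,
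\[
\sum_k m_k(y)\frac{z^k}{k!}=\mathrm e^{zh(y)}\prod_{j=1}^d(1-r_j(y)z)
\]
for some complex numbers $r_j(y)$. Let $\pi_k=\sum_jr_j^k$. Taking logarithms shows that $h-\pi_1$ and all $\pi_k$ with $k\ge2$ are polynomials in the $m_i$. Thus they extend smoothly to $M$.

Now regard the $\pi_k$ as elements of the ring $R_1$ of symmetric polynomials in $d$ variables, and let $R_0=\C[\pi_2,\pi_3,\dots]$. By Vandermonde's determinant, the homogeneous polynomials $\pi_2,\dots,\pi_{d+1}$ vanish simultaneously only at $0$. So $R_1$ is finite over the algebra they generate. Again by Vandermonde, the values of the $\pi_k$ with $k\ge2$ determine the non-zero $r_j$ with their multiplicities. Hence Lemma~\ref{lem:joris} applies to $R_0\subseteq R_1$. The smooth extensions define a homomorphism $R_0\to C^\infty(M)$, since $U$ is dense. Its extension to $R_1$ gives a smooth function equal to $\pi_1$ on $U$, and the claim follows.
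\end{proof}

So far we have used only one side of the bimodule. The other side gives the following property.

\begin{lemma}\label{lem:onto}
Every $f\in C^\infty(M)$ is the symbol of an element of $\E^\circ$.
\end{lemma}
\begin{proof}
We can also realize $\Pb$ as a module of rows $\B_\lambda^{n'}e'$, with $\A_\lambda\cong e'M_{n'}(\B_\lambda)e'$ acting from the right. By Lemmas~\ref{lem:integral} and~\ref{lem:smooth} for $e'$, the action of $f$ has a symbol $g\in C^\infty(M')$. Define $N(p)=g\cdot p-p\cdot f$ for $p\in\Pb$.

In each regular splitting of $e'$ the map $N$ raises the order. So the row $N^k(p)$ has order at least $k-k_0$, with $k_0$ independent of $k$. In other words, $N^k(p)$ is a combination of the rows of $e'$ with coefficients in $\lambda^{k-k_0}\B$. By Lemma~\ref{lem:integral} and \eqref{eq:bounded}, the order of $N^k(p)$ then tends to infinity in the realization $\Pb=e\A_\lambda^n$ as well.

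Take $p=u\chi$, where $(u,v)$ is a regular splitting of $e$ and $\chi$ is a bump function in its domain. Then $vN^k(p)=(\sigma(\Phi(g))-f)^k\chi+O(\lambda)$. Hence $\sigma(\Phi(g))=f$ on $U$.
\end{proof}

\section{The fiberwise product over valuation rings}
\label{sec:fiber}

Our next aim is to split $e$ near an arbitrary point $y_0\in M$. Choose a relatively compact coordinate ball $V_0$ around $y_0$ whose coordinates $y^1,\dots,y^m$ extend smoothly to $M$, and put $R=C^\infty(V_0)$.

After an equivalence transformation on $V_0$ we may assume that
\[
C_r(f,g)=\sum_{|\alpha|+|\beta|\le2r}C_r^{\alpha\beta}\,\partial^\alpha f\,\partial^\beta g .
\]
Indeed, suppose this holds below $r$. By associativity, the Hochschild coboundary of $C_r$ has total order at most $2r$. In coordinates the Hochschild differential preserves the total order, so the part of $C_r$ of total order greater than $2r$ is a cocycle. It has no bivector component, so it is a coboundary by the Hochschild--Kostant--Rosenberg theorem. A transformation $\mathrm{id}+\lambda^rT_r$ with a differential operator $T_r$ removes it. Such transformations preserve orders, symbols and the existence of splittings.

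We use a rescaled version of the jet description of star products \cite{fedosov,cft}. Put $\lambda=s^3$, introduce fiber variables $\xi=(\xi^1,\dots,\xi^m)$, and define
\begin{gather*}
\tau(f)=\sum_\alpha \frac{s^{|\alpha|}}{\alpha!}\,\partial^\alpha f\;\xi^\alpha\in R[\xi][[s]],\\
a\circ b=\sum_{r,\alpha,\beta}s^{3r-|\alpha|-|\beta|}\,\tau(C_r^{\alpha\beta})\,\partial_\xi^\alpha a\,\partial_\xi^\beta b .
\end{gather*}
Then $\tau(f\star g)=\tau(f)\circ\tau(g)$. The product $\circ$ is an $R[[s]]$-bilinear deformation of $R[\xi]$. It is associative because each monomial in $\xi$ is an $R[1/s]$-linear combination of elements $\tau(f)$. For every commutative $R$-algebra $T$ we thus obtain an algebra
\[
\W_T=(T[\xi][[s]],\circ).
\]
We write $e$ for $\tau(e)$ and for its images over the rings $\W_T[1/s]$.

By Lemma~\ref{lem:onto} there are $x^i\in\E^\circ$ with symbol $y^i$. Put $X^i=s^{-1}(\tau(x^i)-y^ie)$, where now $y^i\in R$ is a scalar. Let $\tilde R$ be the ring of \emph{all} functions on $U\cap V_0$. It contains $R$. For each $y\in U\cap V_0$ choose a regular splitting near $y$ and evaluate its image under $\tau$ at $y$. The coefficient of $s^k$ has degree at most $k+3\nu$ in $\xi$, independently of $y$. So these values form $\tilde u$ and $\tilde v$ over $\W_{\tilde R}[1/s]$ with
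\begin{equation}\label{eq:generic}
\tilde u\circ\tilde v=e,\qquad \tilde v\circ\tilde u=1,\qquad X^i=\tilde u\circ(\xi^i+O(s))\circ\tilde v .
\end{equation}

An \emph{admissible} valuation ring is a valuation ring $\mathcal O$, of any rank, together with a homomorphism from $\tilde R$ to its field of fractions $F$ which maps $R$ into $\mathcal O$. The second step of the next proof is modelled on the fact that a finitely generated module over a regular local ring is free if it has no self-extensions \cite{jothilingam}.

\begin{lemma}\label{lem:valuation}
If $\mathcal O$ is admissible, then $e$ splits over $\W_{\mathcal O}[1/s]$.
\end{lemma}
\begin{proof}
The ring $S=\mathcal O[\xi]$ has greatest common divisors by Gauss' lemma. It is coherent and of finite weak global dimension \cite[Chap.~7]{glaz}. Put
\[
\W=\W_{\mathcal O},\qquad \Lambda=\{p\in\W^n\mid e\circ p=p\},\qquad \Lambda_0=\Lambda/s\Lambda\subseteq S^n ,
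\]
and let $\mu=3\nu$, so that $s^\mu e$ has entries in $\W$. The module $\Lambda$ is complete and has no $s$-torsion.

\emph{Step 1: the classical limit.} If $s^\mu(1-e)\circ z=O(s^{\mu+1})$ for some $z\in\W^n$, then $e\circ z=z+O(s)$. So $\Lambda_0$ is the image in $S^n$ of the kernel of $s^\mu(1-e)$ on $(\W/s^{\mu+1}\W)^n$. Now $S=\W/s\W$ is a coherent $\W$-module, and coherent modules are stable under extensions, kernels and images. Hence $\Lambda_0$ is finitely presented over $S$.

By \eqref{eq:generic}, the lowest coefficient of any $p\in\Lambda$ is an $F[\xi]$-multiple of that of $\tilde u$. So $\Lambda_0$ has rank one, and we identify it with an ideal $I\subseteq S$ whose generators have greatest common divisor $1$. It follows that
\begin{equation}\label{eq:hom}
\Hom_S(I,S)=\End_S(I)=S .
\end{equation}
Again by \eqref{eq:generic}, $X^i$ preserves $\Lambda$ and acts on $\Lambda_0$ as $\xi^i$. Therefore
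\begin{equation}\label{eq:lift}
\End_\W(\Lambda)\to\End_S(I)\quad\text{is surjective.}
\end{equation}

Being bidifferential, $\circ$ extends to $S_{\mathfrak p}[[s]]$ for each prime $\mathfrak p$ of $S$. The module $\Lambda$ formed over this algebra has classical limit $I_{\mathfrak p}$. Indeed, for $z\in S_{\mathfrak p}[[s]]^n$ the vector $z\circ g^k$ has no denominators modulo $s^{\mu+1}$ if $g\notin\mathfrak p$ is suitable and $k$ is large. Statement \eqref{eq:lift} also remains true, since an endomorphism which is invertible modulo $s$ is invertible.

\emph{Step 2: $\Ext^1_S(I,S)=0$.} We may assume $I\ne S$. One generator $f$ of $I$ has a unit among its coefficients, so it is a finite product of prime elements. None of these divides all generators, so none divides a generic $\C$-linear combination $g$ of the generators. Thus $f,g$ is a regular sequence in $I$, and with $Q=S/(f,g)$ we have
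\begin{equation}\label{eq:rees}
\Ext^1_S(I,S)=\Ext^2_S(S/I,S)=\Hom_S(S/I,Q).
\end{equation}
Suppose that $I$ kills some $0\ne h\in Q$. Let $\mathfrak p$ be a minimal prime over the annihilator of $h$. For the rest of this step, replace $S,I,Q,\W,\Lambda$ by their versions at $\mathfrak p$. Then $h$ is still non-zero. Each finitely generated proper ideal has a power which kills $h$, so the ideal itself kills a non-zero element of $Q$.

The module $S/I$ has a finite minimal resolution by finitely generated free modules, of length $k$ say. Applying the last observation to the entries of its last matrix gives $\Tor_k^S(S/I,Q)\ne0$. As $Q$ has projective dimension $2$, we get $k\le2$. Hence $I$ has a minimal resolution $0\to S^a\to S^b\to I\to0$. By completeness and torsion-freeness it lifts to a resolution $0\to\W^a\to\W^b\to\Lambda\to0$.

Multiplication by $s^\mu$ on $\Lambda$ factors through $\W^n$, so it kills $\Ext^1_\W(\Lambda,\Lambda)$. On the other hand, $s$ is injective on this group, by \eqref{eq:lift} and the long exact sequence of $0\to\Lambda\to\Lambda\to I\to0$. So the group vanishes. Thus the transposed map $\Lambda^b\to\Lambda^a$ is onto, and so is $I^b\to I^a$. The latter has entries in the maximal ideal, so $a=0$ by Nakayama's lemma. Then $I$ is free, which contradicts \eqref{eq:rees} and $h\ne0$.

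\emph{Step 3: the splitting.} We return to $S=\mathcal O[\xi]$. A free resolution of $\Lambda$ reduces to one of $I$, so $\Ext^1_\W(\Lambda,S)=\Ext^1_S(I,S)=0$. Hence the inclusion $I\to S$ lifts, order by order, to a homomorphism $\ell:\Lambda\to\W$. By \eqref{eq:hom} and successive approximation, every homomorphism $\Lambda\to\W$ is a left multiple of $\ell$. Applying this to the $n$ coordinates gives a column $u$ with $p=u\circ\ell(p)$ for all $p\in\Lambda$.

Put $v=s^{-\mu}\ell(s^\mu e)$, with $\ell$ applied to each column. Then $u\circ v=e$ and $v\circ e=v$, so $(v\circ u-1)\circ v=0$. Since $\W[1/s]$ is a domain, $v\circ u=1$.
\end{proof}

To combine these splittings we use the following theorem of Rydh \cite[Thm.~3.12]{rydh}. Let $R'$ be a finitely presented $R$-algebra such that every homomorphism from $R$ to a valuation ring extends to $R'$ after passing to a dominating valuation ring. Then there is a proper, surjective, finitely presented morphism $Y\to\Spec R$ which factors through $\Spec R'$ Zariski-locally on $Y$.

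\begin{lemma}\label{lem:proper}
There is a proper, surjective, finitely presented morphism $Y\to\Spec R$ with a finite affine open cover $Y=\bigcup_j\Spec T_j$ such that $e$ splits over each $\W_{T_j}[1/s]$.
\end{lemma}
\begin{proof}
Consider approximate splittings which are Laurent polynomials in $s$ and polynomials in $\xi$. If we fix the number $\nu$ in \eqref{eq:approx} and a bound for the exponents, they are the solutions of finitely many polynomial equations over $R$. This gives countably many finitely presented $R$-algebras $R^{(1)},R^{(2)},\dots$. Over each of them $e$ splits, by Lemma~\ref{lem:approx}. By Lemma~\ref{lem:valuation}, every admissible ring receives an $R$-homomorphism from one of them.

Finitely many suffice. Otherwise choose, for each $k$, an admissible ring which receives no homomorphism from $R^{(1)},\dots,R^{(k)}$. A non-principal ultraproduct of these rings is admissible and, by finite presentation, receives none from any $R^{(k)}$. Let $R'$ be the product of a sufficient finite collection.

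It remains to check the hypothesis of Rydh's theorem. Let $R\to\mathcal O$ be any homomorphism to a valuation ring, with kernel $\mathfrak q$, and let $\mathfrak q_0\subseteq\mathfrak q$ be a minimal prime. As $R\subseteq\tilde R$, there is a homomorphism from $\tilde R$ to a field $F$ whose kernel meets $R$ in $\mathfrak q_0$. Choose a valuation ring $\mathcal O'$ of $F$ dominating $(R/\mathfrak q_0)_{\mathfrak q}$. After extending this valued field, its residue field contains the field of fractions of $\mathcal O$, compatibly with the maps from $R$. Choose a valuation ring $\mathcal O_1$ of the residue field dominating $\mathcal O$. Its preimage in $\mathcal O'$ is admissible. So $R'$ maps to this preimage, and hence to $\mathcal O_1$.
\end{proof}

\section{Descent and the Fedosov derivative}
\label{sec:descent}

We want to descend from $Y$ to smooth functions by passing to a finitely generated subalgebra of $R$. The product $\circ$ involves infinitely many functions, so we first embed it into an algebra of differential operators, whose product is defined over $\C$.

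Let $\mathsf D=\C[\xi,\partial_\xi]$ be the Weyl algebra, filtered by the total degree in $\xi$ and $\partial_\xi$. For a commutative $\C$-algebra $T$ put
\[
\G_T=\Big\{\sum\nolimits_{k\ge0}t^ka_k\in(T\otimes\mathsf D)[[t]]\;\Big|\;\deg a_k\le k\Big\}.
\]
Its elements are the normally ordered power series over $T$ in $t$, $\eta=t\xi$ and $\zeta=t\partial_\xi$. The ring $\G_T$ is $t$-adically complete, and $\G_T/t\G_T=T[[\eta,\zeta]]$ is commutative. An element is a unit if its constant term is a unit. Let $\Pi:\G_T[1/t]\to\G_T$ be the map which drops all monomials $t^k\eta^\alpha\zeta^\beta$ with $k<0$. Congruences modulo an ideal of $T$ are understood coefficientwise.

\begin{lemma}\label{lem:descent}
Let $R_0$ be a reduced finitely generated $\C$-algebra, $\mathfrak m$ a maximal ideal, and $e'$ an idempotent matrix over $\G_{R_0}[1/t]$. Suppose that $e'$ splits Zariski-locally on a scheme $Y_0$ which is proper and surjective over $R_0$. Then there is an extension $R_0\subseteq R_1$ as in Lemma~\ref{lem:joris} such that $e'$ splits over $\G_{\hat R_1}[1/t]$, where the hat denotes $\mathfrak m$-adic completion.
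\end{lemma}
\begin{proof}
By resolution of singularities we may assume that $Y_0$ is smooth. Evaluating at a point of the fiber over $\mathfrak m$ gives a splitting $(u_0,v_0)$ of $e'$ modulo $\mathfrak m$, defined over $\C$. Let $T$ be an $R_0$-algebra with an ideal $J\supseteq\mathfrak mT$. Call a splitting over $T$ \emph{normalized} if
\[
u\equiv u_0 \bmod J\qquad\text{and}\qquad\Pi(v_0u)=1 .
\]
Under the first condition we can write $v_0u=1+b$ with $b\equiv0\bmod J$. For $w\in\G_T$ the equation $\Pi(v_0uw)=1$ then reads
\begin{equation}\label{eq:birkhoff}
w=1-\Pi(bw).
\end{equation}

\emph{Uniqueness.} Let $T$ be a Noetherian domain and $J\ne T$. Two normalized splittings differ by a unit $w\equiv1\bmod J$. It is $t^k$ times a unit of $\G_T$, and reduction modulo $J$ gives $k=0$. So $w$ and $1$ both solve \eqref{eq:birkhoff}. Hence the coefficients of $w-1$ lie in $\bigcap_kJ^k=0$.

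\emph{Local existence.} Let $\Spec T\subseteq Y_0$ be an affine open set which meets the fiber and carries a splitting $(u,v)$, and let $J=\sqrt{\mathfrak mT}$. The completion $\hat T$ is regular. It is a product of domains, one for each connected component of $\Spec T/J$. Over $T/J$ we have $u=u_0(v_0u)$, and $v_0u$ is a family of units, so its order is constant on each component. Since $T/J$ is reduced, $v_0u$ is on each component a power of $t$ times a unit of $\G_{T/J}$. Lifting this unit to $\hat T$ and dividing, we arrange $u\equiv u_0\bmod J$. The right hand side of \eqref{eq:birkhoff} is a $J$-adic contraction of $\G_{\hat T}$. Its fixed point $w\equiv1$ is a unit, and $(uw,w^{-1}v)$ is normalized.

\emph{Gluing.} Use a finite cover of the fiber by such sets. By uniqueness, the normalized splittings agree on the completed overlaps. So their coefficients are global functions on the formal completion of $Y_0$ along the fiber. By the theorem on formal functions \cite[III, 4.1.5]{ega} they lie in $\hat K$, where $K=H^0(Y_0,\mathcal O_{Y_0})$ is a reduced finite extension of $R_0$. As $Y_0\to\Spec K$ is surjective, we obtain a splitting over $\hat K$ which is normalized with respect to the Jacobson radical.

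Let $K_2=(K\otimes_{R_0}K)_{\mathrm{red}}$ and let $R_1\subseteq K$ be the equalizer of the two maps $K\to K_2$. It is finite over $R_0$. Two complex points of $R_1$ over the same point of $R_0$ lift to $K$ and together give a point of $K_2$, so they coincide. Thus $R_0\subseteq R_1$ is as in Lemma~\ref{lem:joris}. Completion is exact, so $\hat R_1$ is the equalizer of the two maps $\hat K\to\hat K_2$. The ring $\hat K_2$ is reduced by excellence \cite[IV, 7.8.3]{ega}, so it embeds into a finite product of complete local domains. By uniqueness, the two images of our splitting agree in each of them. Hence its coefficients lie in $\hat R_1$.
\end{proof}

\begin{lemma}\label{lem:fibersplit}
There are a neighborhood $V_1$ of $y_0$ and a root $t$ of $s$ such that $e$ splits over $(C^\infty(V_1)[\xi]\lau{t},\circ)$.
\end{lemma}
\begin{proof}
Left multiplication defines homomorphisms $\mathsf L:\W_T[1/s]\to(T\otimes\mathsf D)\lau{s}$. Let $\mu$ bound the pole orders of $e$ and of the splittings $(u_j,v_j)$ from Lemma~\ref{lem:proper}, and put $N=8\mu+10$. Truncate $\mathsf L(e),\mathsf L(u_j),\mathsf L(v_j)$ modulo $s^N$ to Laurent polynomials $\varepsilon,u_j',v_j'$. Then
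\begin{equation}\label{eq:trunc}
\varepsilon^2-\varepsilon,\qquad u_j'v_j'-\varepsilon,\qquad v_j'u_j'-1
\end{equation}
vanish modulo $s^{N-\mu}$. These are finitely many equations for finitely many coefficients. By \cite[IV, \S8]{ega} they descend, together with $Y$ and its cover, to a proper surjective scheme $Y_0$ over a finitely generated subalgebra $R_0\subseteq R$.

Let $l\ge1$ bound the degrees of all coefficients of $\varepsilon,u_j',v_j'$, and put $s=t^l$. Then these matrices have entries in $s^{-\mu-1}\G$, and those in \eqref{eq:trunc} have entries in $s^{N-\mu-2}\G$. Fedosov's formula \cite{fedosov}
\[
e'=\tfrac12+\big(\varepsilon-\tfrac12\big)\big(1+4(\varepsilon^2-\varepsilon)\big)^{-1/2}
\]
gives an idempotent over $\G_{R_0}[1/t]$ such that $e'-\varepsilon$ has entries in $s^{N-2\mu-3}\G$. Since $N-2\mu-3=6(\mu+1)+1$, the pairs $(u_j',v_j')$ are approximate splittings of $e'$. By Lemma~\ref{lem:approx} we may apply Lemma~\ref{lem:descent}, with $\mathfrak m$ the ideal of functions vanishing at $y_0$.

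Write $R_1=\C[z]/\mathfrak a$, with the point over $\mathfrak m$ at $z=0$. View the resulting splitting over $(\hat R_1\otimes\mathsf D)\lau{t}$ and truncate it in $t$ to an approximate splitting. Its coefficients solve a finite polynomial system over $R_1$. By Artin's theorem \cite{artin}, such a system has a solution in the ring $\C\{z\}/\mathfrak a$ of convergent series as soon as it has one in $\hat R_1=\C[[z]]/\mathfrak a$. By Lemma~\ref{lem:joris}, the inclusion $R_0\subseteq R$ extends to $R_1$. This sends $z$ to smooth functions vanishing at $y_0$, which we substitute into the convergent solution. By Lemma~\ref{lem:approx}, $e'$ now splits over $(C^\infty(V_1)\otimes\mathsf D)\lau{t}$ for some neighborhood $V_1$ of $y_0$. The matrix
\[
e'\mathsf L(e)+(1-e')(1-\mathsf L(e))=1+(2e'-1)(\mathsf L(e)-e')=1+O(t)
\]
conjugates $\mathsf L(e)$ to $e'$. So $\mathsf L(e)$ has a splitting $(\mathbf u,\mathbf v)$ by differential operators.

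Put $u=\mathbf u(1)$. At a point $y\in U\cap V_1$ we have $\mathbf u=\mathsf L(\tilde u)w$ with a unit $w$ of $\mathsf D\lau{t}$. The units of the domain $\mathsf D$ are constants, so $w=t^k(\gamma+O(t))$ with $\gamma\in\C^\times$. Hence, for $a\in C^\infty(V_1)[\xi][[t]]$,
\[
\mathbf v(u\circ a)=w^{-1}\big(w(1)\circ a\big)=a+O(t)
\]
at $y$. By density, $\mathbf v(u\circ a)=a+O(t)$ on all of $V_1$. So $a\mapsto\mathbf v(u\circ a)$ is a bijection of $C^\infty(V_1)[\xi]\lau{t}$. Since $\mathbf v$ maps the image of $e$ bijectively onto this space, $u$ is a basis of that image.
\end{proof}

It remains to replace this basis by a Taylor series. Let $\delta=dy^i\,\partial/\partial\xi^i$ and let $\mathrm d$ be the exterior derivative in $y$. Our Fedosov derivative is
\[
\D=-\delta+s\,\mathrm d .
\]
It has square zero, and its kernel on functions is the image of $\tau$. It commutes with $\partial_\xi$ and kills $\tau(C_r^{\alpha\beta})$, so it is a derivation of $\circ$. Let $\delta^{-1}$ be the usual homotopy, for which $\delta\delta^{-1}+\delta^{-1}\delta$ is the identity on forms of positive degree and is $a\mapsto a-a|_{\xi=0}$ on functions. Recall that $e=O(\lambda^{-\nu})$.

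\begin{theorem}\label{thm:local}
Every equivalence bimodule $\Pb=e\A_\lambda^n$ is locally free of rank one. More precisely, each point of $M$ has a neighborhood $V$ such that $e$ has a splitting over $C^\infty(V)\lau{\lambda}$ with $u,v=O(\lambda^{-\nu})$.
\end{theorem}
\begin{proof}
Take $(u,v)$ from Lemma~\ref{lem:fibersplit}, with $V_1$ connected, and put $\vartheta=v\circ\D u$. As $\D e=0$, we have $\D(u\circ a)=u\circ(\D a+\vartheta\circ a)$. So the operator $\D+\vartheta\circ{}$ has square zero. Near a point of $U$, the column $u$ is the Taylor series of a regular splitting times a unit $w$. The order of $w$ is locally constant, so $w=t^k(\gamma(y)+O(t))$ and $\vartheta=w^{-1}\circ\D w=O(t)$. By density, $\vartheta=O(t)$ on $V_1$.

Hence $\Theta=s\,\mathrm d+\vartheta\circ{}$ raises the order in $t$, and Fedosov's recursion
\[
a=1+\delta^{-1}\Theta a
\]
has a unique solution $a=1+O(t)$. As in \cite{fedosov,waldmann}, the one-form $F=-\delta a+\Theta a$ satisfies $\delta^{-1}F=0$ and $\delta F=\Theta F$. So $F=\delta^{-1}\Theta F$, which forces $F=0$. Thus $\D$ kills $u\circ a$. Applying $\D$ to $e=(u\circ a)\circ(a^{-1}\circ v)$ shows that it also kills $a^{-1}\circ v$. This splitting is therefore the image under $\tau$ of a splitting over $(C^\infty(V_1)\lau{t},\star)$, which we again call $(u,v)$.

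Next we remove the root. Let $\lambda=t^\kappa$ and write $u=\sum_{i=0}^{\kappa-1}t^iu_i$ with Laurent series $u_i$ in $\lambda$. Multiplying $t$ by a $\kappa$-th root of unity gives another splitting whose column has the same order as $u$. By Lemma~\ref{lem:units}, which also holds for series in $t$, this column lies in $u\star C^\infty(V_1)[[t]]$. Averaging gives $t^iu_i=u\star w_i$ with power series $w_i$ whose sum is $1$. One $w_i$ is invertible near $y_0$, and there $u_i$ is a basis. The corresponding row is unique, hence invariant under the roots of unity. So $e$ has a splitting $(u,v)$ over $C^\infty(V)\lau{\lambda}$ for some neighborhood $V$ of $y_0$.

Finally we bound the poles. Let $k$ and $k'$ be the lowest exponents at which $u$ and $v$, respectively, have a coefficient with non-zero Taylor series at $y_0$. From $vu=1$ we get $k+k'\le0$. Rescale so that $k=0$, and shrink $V$ so that these two coefficients have non-zero Taylor series everywhere. Then $\ord u\le0$ and $\ord v\le0$ on every non-empty open subset. Each such subset contains a smaller one on which the lowest coefficients of $u$ and $v$ vanish nowhere. There $\ord u+\ord v=\ord e\ge-\nu$. So both orders are at least $-\nu$ on a dense set, and hence on $V$.
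\end{proof}

\section{The twisted bimodules and Morita equivalence}
\label{sec:morita}

We recall the following facts from \cite{bw2000,bw2002}. The finitely generated projective right $\A$-modules are exactly the deformations of modules of sections of vector bundles. Such a module is determined up to isomorphism by its bundle, and it is full if the bundle is non-zero. Its endomorphism ring deforms the algebra of bundle endomorphisms.

In local frames, a deformed line bundle $\Lb$ consists of all families $a_\alpha\in C^\infty(V_\alpha)[[\lambda]]$ with
\begin{equation}\label{eq:line}
a_\alpha=g_{\alpha\beta}\star a_\beta ,
\end{equation}
where $g_{\alpha\beta}$ is a cocycle of invertible power series on an open cover. Conversely, a partition of unity shows that every such cocycle defines a deformed line bundle. Right linear maps are local, so $\End_\A(\Lb)$ consists of the families of power series $x_\alpha$ with $x_\alpha\star g_{\alpha\beta}=g_{\alpha\beta}\star x_\beta$.

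If $\Lb$ is any $(\B,\A)$-equivalence bimodule, the isomorphism $\B\cong\End_\A(\Lb)$ identifies the Jacobson radicals $\lambda\B$ and $\lambda\End_\A(\Lb)$. The quotient is commutative, so $\Lb$ deforms a line bundle. Moreover, $\lambda\in\B$ acts as $\lambda$ times a unit. Thus $\Lb\otimes_\A\A_\lambda$ is a $(\B_\lambda,\A_\lambda)$-equivalence bimodule.

We now define the twists. Let
\[
\Tw(M)=C^\infty(M,\mathbb R/\mathbb Z)\big/\{f \bmod \mathbb Z\mid f\in C^\infty(M,\mathbb R)\text{ bounded}\}.
\]
For $\theta:M\to\mathbb R/\mathbb Z$ choose uniformly bounded real lifts $\theta_\alpha$ on an open cover, and put $n_{\alpha\beta}=\theta_\alpha-\theta_\beta$. These are locally constant integers. Define the $\A_\lambda$-bimodule
\[
\A^\theta=\Big\{(a_\alpha)\;\Big|\;a_\alpha\in C^\infty(V_\alpha)\lau{\lambda},\ \ a_\alpha=\lambda^{n_{\alpha\beta}}a_\beta,\ \ \inf\nolimits_\alpha\ord a_\alpha>-\infty\Big\}.
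\]
Passing to the union of two covers shows that, up to isomorphism, it depends only on $[\theta]\in\Tw(M)$.

The bimodule $\A^\theta$ is invertible. To see this, take the cover by the preimages $V_1,V_2$ of two arcs, and functions $\chi_i$ supported in $V_i$ with $\chi_1^2+\chi_2^2=1$. Both $\A^\theta$ and $\A^{-\theta}$ contain an element supported in $V_i$ with $i$-th component $\chi_i$. Componentwise multiplication makes $\A^\theta$ and $\A^{-\theta}$ into a Morita context. The images of both pairings contain the unit $\chi_1\star\chi_1+\chi_2\star\chi_2$, so both are surjective.

\begin{theorem}\label{thm:main}
Let $\star$ and $\star'$ be arbitrary star products on connected manifolds $M$ and $M'$. Then
\[
\Pic(\B,\A)\times\Tw(M)\to\Pic(\B_\lambda,\A_\lambda),\qquad([\Lb],[\theta])\mapsto[\Lb\otimes_\A\A^\theta]
\]
is a bijection. The bimodule $\Lb\otimes_\A\A^\theta$ is linear if and only if $\Lb$ is linear.
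\end{theorem}
\begin{proof}
A finite dual basis of $\Lb$ shows that componentwise multiplication identifies $\Lb\otimes_\A\A^\theta$ with the module of families of Laurent series satisfying
\begin{equation}\label{eq:families}
a_\alpha=\lambda^{n_{\alpha\beta}}g_{\alpha\beta}\star a_\beta,\qquad\inf\nolimits_\alpha\ord a_\alpha>-\infty .
\end{equation}
An element of $\B$ acts on \eqref{eq:line} and on \eqref{eq:families} by the same family $x_\alpha$. This proves the statement about linearity.

\emph{Surjectivity.} Given $\Pb$, cover $M$ by connected open sets $V_\alpha$ with splittings $(u_\alpha,v_\alpha)$ as in Theorem~\ref{thm:local}. By Lemma~\ref{lem:units},
\begin{equation}\label{eq:transition}
v_\alpha u_\beta=\lambda^{n_{\alpha\beta}}g_{\alpha\beta},
\end{equation}
where $n_{\alpha\beta}$ is a cocycle of locally constant integers and $g_{\alpha\beta}$ is a cocycle of invertible power series. The bound on the poles gives $|n_{\alpha\beta}|\le2\nu$. It also shows that $p\mapsto(v_\alpha p)$ identifies $\Pb$ with the module \eqref{eq:families}.

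With a subordinate partition of unity put $\theta_\alpha=\sum_\gamma\chi_\gamma n_{\alpha\gamma}$. These functions are uniformly bounded and have differences $n_{\alpha\beta}$, so they define $\theta$. Define $\Lb$ by \eqref{eq:line}. The map $x\mapsto(v_\alpha xu_\alpha)$ is an isomorphism $\E^\circ\to\End_\A(\Lb)$. Its inverse glues the matrices $u_\alpha x_\alpha v_\alpha$, whose poles are uniformly bounded. By Lemma~\ref{lem:integral}, $\Lb$ is thus a $(\B,\A)$-equivalence bimodule, and $\Pb\cong\Lb\otimes_\A\A^\theta$.

\emph{Injectivity.} Let $\Psi:\Lb\otimes_\A\A^\theta\to\Lb'\otimes_\A\A^{\theta'}$ be an isomorphism. Describe both sides by \eqref{eq:families} on a common cover by connected sets. The dual bases of $\Lb$ and $\A^\theta$ give a finite dual basis $(p_i,q_i)$ of the source whose components have uniformly bounded poles. Then $\Psi$ acts on the $\alpha$-th component by left multiplication with $\Psi_\alpha=\sum_i(\Psi p_i)_\alpha\star q_{i,\alpha}$. So the $\Psi_\alpha$ have uniformly bounded poles, and by symmetry so do their inverses.

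By Lemma~\ref{lem:units}, $\Psi_\alpha=\lambda^{k_\alpha}w_\alpha$ with bounded integers $k_\alpha$ and invertible power series $w_\alpha$. Compatibility on overlaps means
\[
n'_{\alpha\beta}-n_{\alpha\beta}=k_\alpha-k_\beta,\qquad w_\alpha\star g_{\alpha\beta}=g'_{\alpha\beta}\star w_\beta .
\]
By the first equation, the functions $\theta'_\alpha-\theta_\alpha-k_\alpha$ form a global bounded function, so $[\theta]=[\theta']$. By the second, the $w_\alpha$ define an isomorphism $\Lb\to\Lb'$. It commutes with $\B$ because the $\Psi_\alpha$ intertwine the two actions and $\lambda$ is central.
\end{proof}

The classification of linear equivalences over $\C[[\lambda]]$ in \cite{bdw}, and in \cite{bw2002} for the symplectic case, now carries over to Laurent series.

\begin{corollary}\label{cor:class}
The rings $\A_\lambda$ and $\B_\lambda$ are Morita equivalent if and only if $\A$ and $\B$ are. Moreover, the following are equivalent:
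\begin{enumerate}
\item $\A_\lambda$ and $\B_\lambda$ are Morita equivalent over $\C\lau{\lambda}$.
\item $\A$ and $\B$ are Morita equivalent over $\C[[\lambda]]$.
\item There are a diffeomorphism $\phi:M\to M'$ and a line bundle $L\to M$ such that the gauge action of $2\pi\im\,c_1(L)$ carries the Kontsevich class of $\star$ to that of $\phi^*\star'$.
\end{enumerate}
For symplectic star products the last condition reads $c(\phi^*\star')=c(\star)+2\pi\im\,c_1(L)$.
\end{corollary}

Since a deformed line bundle is determined as a right module by its classical limit, we also obtain a converse to the construction of \cite{waldmann}.

\begin{corollary}
Let $\star$ be a Fedosov star product. Every $(\B_\lambda,\A_\lambda)$-equivalence bimodule is isomorphic to $\Gamma^\infty(L)[[\lambda]]\otimes_\A\A^\theta$. Here $\Gamma^\infty(L)[[\lambda]]$ is Waldmann's $(\star_L,\star)$-bimodule, and $\B$ acts through a ring isomorphism onto $(C^\infty(M)[[\lambda]],\star_L)$. The isomorphism class of $L$ and the class $[\theta]$ are unique.
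\end{corollary}

The factor $\Tw(M)$ cannot be omitted. For compact $M$ it is $H^1(M,\mathbb Z)$. For non-compact $M$, every unbounded real function gives a non-zero element.

\begin{corollary}
The homomorphism $\Pic(\A,\A)\to\Pic(\A_\lambda,\A_\lambda)$ is injective. It is surjective if and only if $M$ is compact and $H^1(M,\mathbb Z)=0$.
\end{corollary}

\section{The case of a Hermitian star product}
\label{sec:herm}

Suppose now that $\overline{f\star g}=\bar g\star\bar f$, with $\bar\lambda=\lambda$. A Hermitian metric on $\Pb$ is a biadditive map $h:\Pb\times\Pb\to\A_\lambda$ with $h(p,p'\cdot a)=h(p,p')\star a$ and $h(p,p')=\overline{h(p',p)}$. We call it \emph{non-degenerate} if $p\mapsto h(p,\cdot)$ is a bijection onto $\Hom_{\A_\lambda}(\Pb,\A_\lambda)$. Over power series such metrics always exist \cite{bw2000,waldmann}. Over Laurent series they single out the untwisted bimodules.

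\begin{theorem}
The equivalence bimodule $\Lb\otimes_\A\A^\theta$ admits a non-degenerate Hermitian metric if and only if $[\theta]=0$.
\end{theorem}
\begin{proof}
A deformation of a Hermitian fiber metric is non-degenerate on $\Lb$ because its classical limit is. It stays so after inverting $\lambda$, which settles the case $[\theta]=0$.

Conversely, write $\Pb=e\A_\lambda^n$ and $h(p,p')=p^*Hp'$ with $H=H^*=e^*He$. The rows of $e$ are functionals on $\Pb$, so non-degeneracy gives a matrix $G=Ge^*$ with $GH=e$. For the splittings in \eqref{eq:transition}, the Hermitian element $h_\alpha=u_\alpha^*Hu_\alpha$ then has the inverse $v_\alpha Gv_\alpha^*$. Both have uniformly bounded poles, so the integers $k_\alpha=\ord h_\alpha$ are bounded. From \eqref{eq:transition} and Lemma~\ref{lem:units} we get $k_\beta=k_\alpha+2n_{\alpha\beta}$. Hence the functions $\theta_\alpha+k_\alpha/2$ form a global bounded function $f$. The map $\theta-f$ takes values in $\frac12\mathbb Z/\mathbb Z$, so it is constant, and $[\theta]=0$.
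\end{proof}

\section{Conclusion and further questions}
\label{sec:concl}

The integrality condition \eqref{eq:class} and its Poisson analog are already forced by the categories of modules over $\C\lau{\lambda}$. The reason is Lemma~\ref{lem:onto}: for an equivalence bimodule every function is the symbol of an endomorphism, and this excludes singularities like the one in Remark~\ref{rem:nonfree}. We leave the following questions open.

\begin{enumerate}
\item For adically complete deformations, derived equivalences were compared with Morita equivalences in \cite{yekutieli}. Does Corollary~\ref{cor:class} extend to derived equivalences over $\C\lau{\lambda}$? The proof of Lemma~\ref{lem:smooth} uses \eqref{eq:full}, which has no evident substitute for complexes.
\item We have classified only those projective modules whose endomorphism ring is again a star product algebra. It would be interesting to describe all finitely generated projective $\A_\lambda$-modules, already for symplectic surfaces.
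\item The local generators of Theorem~\ref{thm:local} are obtained through valuation rings and Artin approximation. One would like an explicit recursion for them in terms of $e$ and $\Phi$.
\end{enumerate}

\end{document}
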